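\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title{Hardness of the Pebbling Number in Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it pebbling move} in a graph $G$ replaces two pebbles on a vertex with one
pebble on an adjacent vertex.  The {\it pebbling number} $\pi(G)$ is the least
number of pebbles that, however they are placed, allow a pebble to be moved to
any specified vertex.  In 2005, Milans and Clark asked for the complexity of
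computing $\pi(G)$ when $G$ is outerplanar.

We prove that this problem has no polynomial-time algorithm unless
$\mathrm{FPT}=\mathrm{W}[1]$.  Under the Exponential Time Hypothesis, it cannot
be solved in time $n^{o(\log n/\log\log n)}$ on $n$-vertex graphs.  Both results
hold for bipartite outerplanar graphs with maximum degree 3.
\end{abstract}

\section{Introduction}

In graph pebbling, a resource is shipped through a network that uses up half of
whatever crosses an edge.  A {\it distribution} $D$ on a connected graph $G$
assigns a nonnegative integer number $D(v)$ of pebbles to each vertex $v$.  A
{\it pebbling move} from $v$ to a neighbor $u$ consumes two pebbles on $v$ and
creates one on $u$.  A vertex is {\it reachable} if some sequence of moves,
possibly empty, leaves a pebble on it.  The {\it pebbling number} $\pi(G)$,
introduced by Chung~\cite{chung}, is the least $t$ such that all vertices are
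reachable under all distributions of $t$ pebbles.

We use the {\it Weight Argument} of Moews~\cite{moews}; see also~\cite{bunde}
for its use in gathering several pebbles.  If positive weights $\omega(v)$
differ by a factor of at most 2 on adjacent vertices, then no move increases
$\sum_v D(v)\omega(v)$.  On a path with vertices $v_0,\ldots,v_l$ in order, the
resulting bound is attained by moving greedily toward $v_0$.  That is, the
largest number of pebbles that can be gathered on $v_0$ is
\begin{equation}\label{path}
\floor{\sum_{i=0}^l D(v_i)2^{-i}}.
\end{equation}

Milans and Clark~\cite{milans} proved that deciding whether $\pi(G)\le t$ is
$\Pi_2^{\rm P}$-complete.  On the other hand, there are formulas for
trees~\cite{chung,moews} and cycles~\cite{psv}, and Bunde, Chambers, Cranston,
Milans, and West~\cite{bunde} evaluated the formula for trees in linear time.
Polynomial-time algorithms are also known for graphs of diameter~2~\cite{hhh},
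split graphs~\cite{split}, and semi-2-trees~\cite{semi}.

A graph is {\it outerplanar} if it can be drawn in the plane without crossings
and with every vertex on the unbounded face.  These graphs are a natural common
generalization of trees and cycles.  Milans and Clark~\cite{milans} asked for
the complexity of pebbling problems on planar and outerplanar graphs, as did
Watson~\cite[Open Question~3]{watson}.  Lewis, Cusack, and Dion~\cite{lewis}
answered the question for reachability under a given distribution, which is
NP-complete for planar graphs but can be tested in polynomial time for
outerplanar graphs.  To our knowledge, the question for the pebbling number of
outerplanar graphs has remained open.

In this paper, we show under standard assumptions that no polynomial-time
algorithm exists.  Let $\cG$ be the family of connected bipartite outerplanar
graphs with maximum degree 3.  Theorem~\ref{main} states that $\pi$ cannot be
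computed on $\cG$ in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$, and
that it cannot be computed in time $n^{o(\log n/\log\log n)}$ unless the
Exponential Time Hypothesis (ETH) fails.  The degree bound is best possible, by
the formulas for paths and cycles.  We do not prove NP-hardness; see
Question~\ref{quest}.

We need two facts from complexity theory.  First, if a clique of size $k$ in an
$n$-vertex graph can be detected in time $f(k)n^{O(1)}$ with $f$ computable,
then $\mathrm{FPT}=\mathrm{W}[1]$~\cite{df}.  Second, ETH implies that
satisfiability of 3-CNF formulas with $t$ clauses cannot be decided in time
$2^{o(t)}$~\cite{ipz}.

Our construction exploits the fact that pebbles on a cycle can travel in either
direction.  We store pebbles along both sides of a long cycle, trying to keep
them from reaching a specified edge.  The piles on each side use up a small part
of the room on the other side.  This part is nearly a sum of powers of 2, whose
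exponents depend on where the piles are placed.  We arrange that the number of
pebbles stored can reach a given threshold only when the two sums agree.

In Section~\ref{sec-price}, we reduce a weighted storage problem to computing the
pebbling number.  In Section~\ref{sec-ear}, we build a gadget that imposes a
prescribed charge for placing a pile.  Section~\ref{sec-cycle} analyzes the long
cycle, and the final two sections choose the charges and derive the lower
bounds.  Logarithms have base 2.  We write $[t>0]$ for 1 when $t>0$ and for 0
otherwise.

\section{Blocked Distributions and Prices}\label{sec-price}

We first restrict the pebbling sequences that need to be considered.  The lemma
is a relative of the No-Cycle Lemma~\cite{moews,milans}.

\begin{lemma}[{\rm Detour Lemma}]\label{detour}
Let $U$ be a set of vertices whose neighbors outside $U$ are pairwise adjacent,
and let $r\notin U$.  A shortest sequence of moves that puts a pebble on $r$
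makes no move from outside $U$ into $U$.
\end{lemma}
\begin{proof}
Treat the pebbles as distinguishable.  In a shortest sequence, every pebble that
is created is later consumed, except for the last one, which is on $r$.  Suppose
that a move $\tau_1$ goes from $x\notin U$ into $U$.  Let $\tau_{i+1}$ be the
move that consumes the pebble created by $\tau_i$, and let $\tau_s$ be the first
move in this chain that creates a pebble on a vertex $y$ outside $U$.  Note that
$s\ge2$, and that $x$ and $y$ are equal or adjacent.

Delete $\tau_1,\ldots,\tau_s$, which frees two pebbles on $x$.  If $y=x$, then
one of them replaces the pebble created by $\tau_s$.  Otherwise, one move from
$x$ to $y$ replaces it.  In either case we obtain a shorter sequence.
\end{proof}

A {\it priced graph} is a connected graph $H$ with a specified edge $rr'$ and a
{\it price} $2^{h(v)}$ at each vertex $v$, where $h(v)$ is a nonnegative integer
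and $h(r)=h(r')=0$.  The {\it value} of a distribution $D$ is
$\val(D)=\sum_v D(v)2^{h(v)}$.  A distribution is {\it blocked} if neither $r$
nor $r'$ is reachable.  Let $\opt(H)$ be the maximum value of a blocked
distribution.

Prices can be simulated by pendant paths.  (Reductions of pebbling problems at
cut vertices also appear in~\cite{blocks,sieben}.)  Form $H^+$ from $H$ by
attaching a pendant path of length $h(v)$ at each vertex $v$.  Let $\nu$ be the
number of vertices in $H^+$, and let $\ell=2\nu+2$.  Form $H^*$ from $H^+$ by
attaching a pendant path of length $\ell$ at each of $r$ and $r'$.

\begin{lemma}[{\rm Pricing Lemma}]\label{pricing}
If $H$ is a priced graph, then
\[
\pi(H^*)=2^{2\ell+1}+\opt(H)+\sum_{v\in V(H)}\left(2^{h(v)}-1\right).
\]
\end{lemma}
\begin{proof}
Let $F=\opt(H)+\sum_v(2^{h(v)}-1)$.  We first show that $F$ is the maximum number
of pebbles in a blocked distribution on $H^+$.  Given a distribution $D^+$ on
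$H^+$, let $D(v)$ be the largest number of pebbles that can be gathered on $v$
within its pendant path (which includes $v$).  By Lemma~\ref{detour}, moves from
$v$ into this path are never needed, so $D^+$ is blocked if and only if $D$ is
blocked on $H$.  By \eqref{path}, the path holds at most $(D(v)+1)2^{h(v)}-1$
pebbles, and this is attained by using only its far end.  Summing over $v$ proves
the claim.

Now let $P$ be the path of length $2\ell+1$ formed by $rr'$ and the two paths of
length $\ell$.  Let $U=V(H^+)-\{r,r'\}$.

{\it Lower Bound.}
Put a blocked distribution of $F$ pebbles on $H^+$, and put $2^{2\ell+1}-1$
pebbles on one end of $P$.  By Lemma~\ref{detour}, a shortest sequence reaching
the other end would make no move into $U$.  Hence it could make no move out of
$U$.  By \eqref{path}, the pebbles on $P$ alone do not suffice.

{\it Upper Bound.}
Consider a distribution of $2^{2\ell+1}+F$ pebbles, with $f$ of them on $U$.  If
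$f\ge(t+\nu)2^\nu$, then $U$ holds $t$ disjoint groups of $2^\nu$ pebbles, each
group on a single vertex.  In that case we can move $t$ pebbles to any chosen
vertex of $H^+$.

Let $v$ be the target, and suppose first that $v\in U$.  If
$f\ge(1+\nu)2^\nu$, then $v$ is reachable.  Otherwise, one component of $P-rr'$
holds at least $2^{2\ell-1}$ pebbles.  These put $2^{\ell-1}$ pebbles on $r$ or
$r'$, which suffices since $\ell-1\ge\nu$.

For $v\in V(P)$, we claim that the pebbles on $U$ can put $t$ pebbles on
$\{r,r'\}$ for some $t$ with $t2^\ell\ge f-F$.  If $f\le F$, then take $t=0$.  If
$F<f\le2^\ell$, then these pebbles are not blocked, and we take $t=1$.  If
$f>2^\ell$, then take $t=\ceil{f/2^\ell}$; this works because $t2^\nu$ and
$\nu2^\nu$ are both at most $f/2$.

Make these moves, and suppose that $v$ is not reachable.  Give each pebble on $P$
weight $2^i$, where $i$ is its distance from the end of $P$ on its side of $v$.
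Pebbles on $r$ or $r'$ have weight at least $2^\ell$, so the total weight is at
least $(2^{2\ell+1}+F-f)+t2^\ell\ge2^{2\ell+1}$.  However, if $v$ splits $P$ into
paths of lengths $l_1$ and $l_2$, then by \eqref{path} the total weight is at
most $(2^{l_1}-1)+(2^{l_2}-1)$, which is less than $2^{2\ell+1}$.
\end{proof}

\section{Ears with a Fixed Charge}\label{sec-ear}

An {\it ear} on an edge $xy$ is a path joining $x$ and $y$ through new internal
vertices.  A distribution on the internal vertices {\it delivers} $(p,q)$ if some
sequence of moves, all made from internal vertices, puts at least $p$ pebbles on
$x$ and at least $q$ pebbles on $y$.  We build an ear that acts like a pile on
$y$ whose pebbles have price $2^e$, except that a prescribed {\it charge} $\beta$
is deducted when the pile is nonempty.

Given a positive integer $\beta$, let $b$ be the least integer such that
$2^b-\beta$ is positive and has an odd number of 1s in its binary expansion.
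Once $2^b>\beta$, increasing $b$ by 1 adds one 1 to the expansion, so
$b\le\log\beta+2$.  Write
\[
2^b-\beta=2^{g_1}+\cdots+2^{g_{j-1}}\qquad\text{with } g_1<\cdots<g_{j-1},
\]
and let $g_j=b$.  Thus $j$ is even, $2\le j\le b+1$, and $g_{j-1}<g_j$.

For $e\ge5b+6$, the {\it $(\beta,e)$-ear} is the path with vertices
$v_0,\ldots,v_{3j+1}$, where $v_0=y$ and $v_{3j+1}=x$.  The price of $v_j$ is
$2^{e-j}$, the price of $v_{2j}$ is $2^{b+j+1}$, and the price of $v_{2j+i}$ is
$2^{g_i}$ for $1\le i\le j$.  Other internal vertices have price 1.  The
{\it base value} of the ear is
\[
c=(2^j-1)\left(2^{e-j}+2^{b+j+1}\right)+2^b.
\]

\begin{lemma}[{\rm Charging Lemma}]\label{charging}
Distributions on the internal vertices of the $(\beta,e)$-ear have the following
properties.

\noindent
{\rm(a)} For each integer $t\ge0$, some distribution has value
$c+2^et-\beta[t>0]$ and delivers only pairs $(p,q)$ with $2p+q\le t$.

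\noindent
{\rm(b)} Every distribution $D$ delivers some pair $(p,q)$ such that
$p\in\{0,1\}$ and
\[
\val(D)\le c+2^e\left(q+\tfrac32p\right)-\beta[q>0].
\]
\end{lemma}
\begin{proof}
Let $\Phi(D)=\sum_iD(v_i)2^{-i}$.  By \eqref{path}, the largest number of pebbles
that can be moved to $y$ is $\floor{\Phi(D)}$.

(a) For $t=0$, put $2^j-1$ pebbles on each of $v_j$ and $v_{2j}$ and one pebble
on $v_{3j}$.  The value is $c$.  Since $\Phi(D)=1-2^{-2j}+2^{-3j}<1$, we cannot
reach $y$.  The corresponding sum for $x$ is $\frac12(2-2^{-2j})$, so we cannot
reach $x$.

For $t\ge1$, put $(t+1)2^j-1$ pebbles on $v_j$, put $2^j-1$ on $v_{2j}$, and put
one on each of $v_{2j+1},\ldots,v_{3j-1}$.  The value is $c+2^et-\beta$.  Suppose
that this distribution delivers $(p,q)$.  Since $\Phi(D)<t+1$, we have $q\le t$,
which settles the case $p=0$.  When $v_i$ has weight $2^{|i-j|}$, the total weight
of the pebbles is $(t-2)2^j+2^{2j+1}-1$.  Since $y$ and $x$ have weights $2^j$
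and $2^{2j+1}$, the Weight Argument yields $q+2^{j+1}(p-1)<t-2$.  For $p\ge1$,
this implies $2p+q<t$.

(b) Let $t=\floor{\Phi(D)}$, so $D$ delivers $(0,t)$.  Write
$D(v_j)=(t+1)2^j-1-\delta$ and $D(v_{2j})=2^j-1-\delta'$.  Since $\Phi(D)<t+1$,
we have $\delta\ge0$, and also $\delta'\ge0$ when $\delta=0$.

{\it Case 1: $\delta\ge1$.}
The pebbles not on $v_j$ contribute less than $(\delta+1)2^{-j}$ to $\Phi(D)$.
Each contributes at least $2^{-3j}$, so there are fewer than $\delta2^{2j+1}$ of
them.  Their value is at most $\delta2^{b+3j+2}$, which is at most
$\delta2^{e-j}$ because $e\ge5b+6\ge b+4j+2$.  Hence
\[
\val(D)\le\left((t+1)2^j-1\right)2^{e-j}\le c+2^et-\beta,
\]
and we use $(0,t)$.

{\it Case 2: $\delta=0$ and $\delta'\ge1$.}
The pebbles not on $v_j$ or $v_{2j}$ contribute less than $(\delta'+1)2^{-2j}$ to
$\Phi(D)$, so there are fewer than $\delta'2^{j+1}$ of them.  Their value is at
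most $\delta'2^{b+j+1}$.  Hence $\val(D)\le c+2^et-2^b$, and again we use $(0,t)$.

{\it Case 3: $\delta=\delta'=0$.}
The pebbles not on $v_j$ or $v_{2j}$ contribute less than $2^{-2j}$ to $\Phi(D)$.
Hence they all lie beyond $v_{2j}$, and there are fewer than $2^j$ of them.
Letting $V$ be their value, we have $V<2^{b+j}$ and $\val(D)=c+2^et-2^b+V$.  Let
$\Psi=\sum_{i=1}^jD(v_{2j+i})2^i$.  By \eqref{path}, we can reach $x$ once
$v_{2j}$ has at least $2^{j+1}-\Psi$ pebbles.

Suppose that $t=0$.  If $\Psi>2^j$, then $D$ delivers $(1,0)$, which suffices
since $V<2^e$.  If $\Psi\le2^j$, then $g_i\le b-j+i$ yields
$V\le2^{b-j}\Psi\le2^b$, and we use $(0,0)$.

Suppose that $t\ge1$.  The pile on $v_j$ can send $t-1$ pebbles to $y$ and also
send one to $v_{2j}$.  If $\Psi\ge2^j$, then $D$ therefore delivers $(1,t-1)$,
which suffices since $V+\beta\le2^{e-1}$.  If $\Psi<2^j$, then repeatedly replace
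two pebbles on a vertex $v_{2j+i}$, where $i\ge1$, with one on $v_{2j+i+1}$.
This preserves $\Psi$, so $v_{3j}$ is never occupied, and it does not decrease
$V$.  It ends with at most one pebble on each of $v_{2j+1},\ldots,v_{3j-1}$.
Hence $V\le2^b-\beta$, and we use $(0,t)$.
\end{proof}

\section{Blocked Distributions on a Long Cycle}\label{sec-cycle}

Fix a positive integer $m$.  A {\it side} consists of an integer $k$, a set
$A\subseteq\{m,\ldots,k-2\}$ of {\it positions}, and a positive integer charge
$\beta_a$ for each $a\in A$.  We require that $m\in A$ and that no two positions
are consecutive integers.  A {\it route} is a list $k=a_0>a_1>\cdots>a_s=m$ with
$a_1,\ldots,a_s\in A$.  Its {\it spill} $S$ and its {\it charge} $B$ are
\begin{equation}\label{spill}
S=\sum_{i=1}^s\left(2^{a_{i-1}-a_i}-1\right)2^{-a_i}
\qquad\text{and}\qquad
B=\sum_{i=1}^s\beta_{a_i}.
\end{equation}

Given two sides with the same $m$, we form a priced graph $H$.  Primes will always
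refer to the second side.  Begin with paths $x_0,\ldots,x_k$ and
$x'_0,\ldots,x'_{k'}$ that share only the vertex $z=x_0=x'_0$, and let $Q$ be
their union.  Let $r=x_k$ and $r'=x'_{k'}$, and add the edge $rr'$.  The price of
$z$ is 2, and the other vertices of $Q$ have price 1.

Let $\lambda=k+k'+5b^*+6$, where $b^*$ is the largest value of $b$ that
Section~\ref{sec-ear} assigns to a charge on either side.  For $a\in A$, attach
the $(\beta_a,\lambda+a)$-ear with $y=x_a$ and $x=x_{a+1}$.  Do the same for the
second side.  With $C$ denoting the sum of the base values of all ears, let
\[
K=C+2^\lambda(2^k-2^m)+2^\lambda(2^{k'}-2^m).
\]

The next lemma says that a valuable blocked distribution chooses a route on each
side, and that it pays a penalty when the spills of the two routes differ.

\begin{lemma}[{\rm Balancing Lemma}]\label{balancing}
Let $H$ be formed from two sides as above.

\noindent
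{\rm(a)} Given a route on each side and an integer $u\ge0$ with
$u+\max\{S,S'\}<2^m$, we have $\opt(H)\ge K+2u-B-B'$.

\noindent
{\rm(b)} If $\opt(H)\ge K$, then there are routes on the two sides such that
\[
\opt(H)<K+2^{m+1}-(S+B)-(S'+B')-\tfrac12|S-S'|.
\]
\end{lemma}
\begin{proof}
Define weights on $Q$ by $\omega(x_a)=2^a$ and $\omega(x'_a)=2^{-a}$.  By
\eqref{path}, pebbles on $Q$ can reach $r$ along $Q$ if and only if their total
weight is at least $2^k$.  The symmetric statement holds for $r'$.

(a) On the first side, let $t_{a_i}=2^{a_{i-1}-a_i}-1$ for the positions of the
route, and let $t_a=0$ for the other positions.  Thus $\sum t_a2^a=2^k-2^m$ and
$\sum t_a2^{-a}=S$.  On the ear at position $a$, put the distribution from
Lemma~\ref{charging}(a) with $t=t_a$.  Do the same on the second side, and put $u$
pebbles on $z$.  The value is $K+2u-B-B'$.

Suppose that this distribution is not blocked, and consider a shortest sequence
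that reaches $\{r,r'\}$.  By symmetry, we may assume that it reaches $r$.  It does
not use the edge $rr'$, and by Lemma~\ref{detour} it makes no move from $Q$ into
an ear.  Hence we may make all moves from internal vertices of ears first.  When
an ear delivers $(p,q)$ with $2p+q\le t$, the delivered pebbles weigh no more than
$t$ pebbles on its end $y$.  The total weight on $Q$ is therefore at most
$(2^k-2^m)+u+S'$.  This is less than $2^k$, a contradiction.

(b) Let $D$ be a blocked distribution of maximum value.  Let $u=D(z)$, and let
$\mu$ be the number of pebbles on $x_1,\ldots,x_{k-1}$.  For $a\in A$, let
$(p_a,q_a)$ be the pair that Lemma~\ref{charging}(b) provides for the ear at $a$.
Let $T=\sum_{a\in A}(q_a+2p_a)2^a$.  Define the primed quantities similarly.  All
ears can make their deliveries at once, and $D$ is blocked, so
\begin{equation}\label{two}
T+u+2\mu+\sum_{a\in A'}q'_a2^{-a}<2^k
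\qquad\text{and}\qquad
T'+u+2\mu'+\sum_{a\in A}q_a2^{-a}<2^{k'}.
\end{equation}

Since $2^m$ divides $T$, we have $T\le2^k-2^m$.  By Lemma~\ref{charging}(b), the
value on the ears of the first side exceeds the sum of their base values by at
most
\[
2^\lambda\Bigl(T-\sum_{a\in A}p_a2^{a-1}\Bigr)-\sum_{a\in A}\beta_a[q_a>0].
\]
The same statements hold for the second side.  The value of $D$ on $Q$ is
$2u+\mu+\mu'$, which by \eqref{two} is less than $2^\lambda$.  If $T<2^k-2^m$ or
some $p_a$ is 1, then $\val(D)<K-2^{\lambda+m-1}+2^\lambda\le K$, contrary to
hypothesis.  Hence every $p_a$ is 0, and $T=\sum q_a2^a=2^k-2^m$.  In particular,
$q_m$ is odd.  The positions $a$ with $q_a>0$ thus form a route
$k=a_0>\cdots>a_s=m$.  Let $S$ and $B$ be its spill and charge.

We claim that $\sum q_a2^{-a}\ge S$.  While $q_{a_i}\ge2^{a_{i-1}-a_i}$ for some
$i\ge2$, subtract $2^{a_{i-1}-a_i}$ from $q_{a_i}$ and add 1 to $q_{a_{i-1}}$.
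This preserves $\sum q_a2^a$ and decreases both $\sum q_a$ and $\sum q_a2^{-a}$.
At the end, $q_{a_i}\le2^{a_{i-1}-a_i}-1$ for all $i$; for $i=1$ this follows from
$T<2^k$.  Multiplying these bounds by $2^{a_i}$ and summing gives exactly
$2^k-2^m$, so they all hold with equality.  This proves the claim.

The second side yields a route in the same way.  Now \eqref{two} implies
\[
u+2\mu<2^m-S'\qquad\text{and}\qquad u+2\mu'<2^m-S.
\]
Multiply the inequality having the larger spill by $\frac32$ and the other by
$\frac12$.  Adding them yields $2u+\mu+\mu'<2^{m+1}-S-S'-\frac12|S-S'|$.  Since
the value on the ears is at most $K-B-B'$, the proof is complete.
\end{proof}

\section{Encoding Tables by Routes}\label{sec-tables}

We next define the problem that the cycle will solve.  An instance of
{\sc Table Balancing} consists of two nonempty families of {\it tables}.  Each
table is a matrix with $N$ rows and at least one column, with entries in
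$\{4,\ldots,W\}$.  Let $d$ be the total number of columns in both families; note
that $d\ge2$.  A {\it selection} from a family chooses one row from each of its
tables.  The {\it sum} of the selection is the sum of $2^w$ over all entries $w$
in the chosen rows.  The instance is {\it balanced} if the two families have
selections with equal sums.

Call $a_{i-1}-2a_i$ the {\it exponent} of the $i$th step of a route.  By
\eqref{spill}, a step with exponent $w$ contributes $2^w-2^{-a_i}$ to the spill,
and this is always positive.  We will turn each family into a side on which the
cheap routes have the entries of a selection as their significant exponents.  For
both sides, we use the parameters
\[
M=d2^{W+1},\quad \Lambda=2dMN,\quad \Delta=\ceil{\log(4d\Lambda)},\quad
E=2^{d+1}N\Delta,\quad m=5E.
\]
Note that $\Delta\ge W$ and that every selection has sum at most $M/2$.

{\it Offsets.}
Consider a table with $f$ columns, having entry $w_{\rho,i}$ in row $\rho$ and
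column $i$.  For $1\le\rho\le N$, let
\[
o_0(\rho)=\rho\Delta\qquad\text{and}\qquad
o_i(\rho)=2o_{i-1}(\rho)+w_{\rho,i}\quad\text{for }1\le i\le f.
\]
Since $2\Delta-W\ge\Delta$, induction on $i$ yields
$o_i(\rho+1)-o_i(\rho)\ge\Delta$.  Also, $0<o_i(\rho)<2^i(N\Delta+W)\le E$.

{\it Layers.}
Consider a family of $\tau$ tables.  We define {\it layers}
$L_0,\ldots,L_{s+1}$ of integers.  The layers $L_1,\ldots,L_s$ are divided among
the tables, with a table having $f$ columns receiving $f+1$ consecutive layers.
Thus $s\le2d$.  Let $\alpha_0=m$.  Let $\alpha_{l+1}=2\alpha_l$ if $L_l$ and
$L_{l+1}$ belong to the same table, and otherwise let
$\alpha_{l+1}=2\alpha_l-2E$.  When a table receives $L_l,\ldots,L_{l+f}$, let
\[
L_{l+i}=\{\alpha_{l+i}+o_i(\rho)\colon\,1\le\rho\le N\}\qquad\text{for }0\le i\le f.
\]
We say that $\alpha_{l+i}+o_i(\rho)$ {\it represents} row $\rho$.  Let
$L_0=\{m\}$ and $L_{s+1}=\{k\}$, where $k=\alpha_{s+1}$ for the first family.  For
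the second family we use $k'=\alpha'_{s'+1}+1$, so that $k+k'$ is odd.

Let $A=L_0\cup\cdots\cup L_s$.  We have $L_l\subseteq[\alpha_l,\alpha_l+E)$ and
$\alpha_{l+1}\ge\alpha_l+3E$, so $A$ meets the requirements for a side.

{\it Charges.}
Start with charge $\Lambda$ at every position.  For a row $\rho$ of a table, let
$\sigma_\rho=\sum_i2^{w_{\rho,i}}$.  Add $M\rho-\sigma_\rho$ to the charge of the
position representing $\rho$ in the lowest layer of the table, and add $M(N-\rho)$
to the charge of the position representing $\rho$ in its highest layer.  All
charges lie between $\Lambda$ and $2\Lambda$.  Finally, let
$\Gamma=(s+1)\Lambda+\tau MN$.  Since $\Gamma\le3d\Lambda$, we have
\begin{equation}\label{gamma}
\Gamma+M\le2^\Delta-1.
\end{equation}

Each selection determines a route, which in every layer of a table uses the
position representing the chosen row.

\begin{lemma}\label{routes}
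The route determined by a selection with sum $\sigma$ satisfies $B=\Gamma-\sigma$
and $|S-\sigma|<1$.  Every route not determined by a selection satisfies
$S+B\ge\Gamma+M/2$.
\end{lemma}
\begin{proof}
We first compute exponents.  Within a table, a step from the position representing
$\rho$ in $L_{l+i}$ to the position representing $\hat\rho$ in $L_{l+i-1}$ has
exponent
\[
w_{\rho,i}+2\bigl(o_{i-1}(\rho)-o_{i-1}(\hat\rho)\bigr).
\]
This equals $w_{\rho,i}$ when $\rho=\hat\rho$, and it exceeds $\Delta$ when
$\rho>\hat\rho$.  Any other step from a layer to the next lower layer has exponent
less than $-E$.  A step that skips a layer and lands in $L_l$ has exponent at least
$(4\alpha_l-6E)-2(\alpha_l+E)$, which is at least $2E$ and hence exceeds $\Delta$.

In the route determined by a selection, the steps within tables have the entries
of the chosen rows as exponents.  The terms $2^w$ for the other $\tau+1$ steps sum
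to less than 1, as do all the subtracted terms $2^{-a_i}$.  Hence $|S-\sigma|<1$.
The route pays $\Lambda$ in each of $s+1$ layers, plus $MN-\sigma_\rho$ for each
chosen row $\rho$.  Hence $B=\Gamma-\sigma$.

Now consider any route with $S+B<\Gamma+M/2$.  By \eqref{gamma}, no step has
exponent at least $\Delta$, so the route meets every layer.  If it meets some layer
twice, then $B\ge(s+2)\Lambda\ge\Gamma+M$.  Hence it meets each layer exactly once.

As the route descends through a table, the row represented never decreases.  If
it enters at row $\rho$ and leaves at row $\hat\rho$, then the charge added for
this table is $MN+M(\hat\rho-\rho)-\sigma_{\hat\rho}$.  The terms
$\sigma_{\hat\rho}$ for all tables sum to at most $M/2$.  Thus $\hat\rho>\rho$ in
some table would yield $B\ge\Gamma+M/2$.  The route therefore stays in one row of
each table, so it is determined by a selection.
\end{proof}

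\begin{theorem}\label{reduction}
Given an instance of {\sc Table Balancing}, one can construct in time
$2^{O(d)}(NW)^{O(1)}$ a graph $G\in\cG$ and an integer $\theta$ such that the
instance is balanced if and only if $\pi(G)\ge\theta$.
\end{theorem}
\begin{proof}
Turn the two families into sides, and form $H$ from them as in
Section~\ref{sec-cycle}.  Let
\[
\theta_0=K+2^{m+1}-\Gamma-\Gamma'-2.
\]
By \eqref{gamma}, $\theta_0\ge K$.  We show that the instance is balanced if and
only if $\opt(H)\ge\theta_0$.

Suppose that two selections have the same sum $\sigma$.  Take the routes they
determine, and let $u=2^m-\sigma-1$, which is nonnegative.  By Lemma~\ref{routes},
$u+\max\{S,S'\}<2^m$.  Lemma~\ref{balancing}(a) now yields
\[
\opt(H)\ge K+2u-(\Gamma-\sigma)-(\Gamma'-\sigma)=\theta_0.
\]

Conversely, suppose that $\opt(H)\ge\theta_0$.  Lemma~\ref{balancing}(b) provides
routes such that
\[
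(S+B-\Gamma)+(S'+B'-\Gamma')+\tfrac12|S-S'|<2.
\]
By Lemma~\ref{routes}, each of the first two terms exceeds $-1$.  Hence each is
less than 3, and also $|S-S'|<8$.  Since $M/2>3$, both routes are determined by
selections, and their sums $\sigma$ and $\sigma'$ differ by less than 10.  All
entries are at least 4, so $\sigma$ and $\sigma'$ are multiples of 16.  Therefore
$\sigma=\sigma'$.

Let $G=H^*$.  By Lemma~\ref{pricing}, we may take
$\theta=\theta_0+2^{2\ell+1}+\sum_v(2^{h(v)}-1)$.  The graph $G$ consists of a
cycle, ears on pairwise disjoint edges of the cycle, and pendant paths, so it is
outerplanar.  The pendant paths are attached at distinct vertices having degree 2
in $H$, so $G$ has maximum degree 3.  The bounded faces have length $k+k'+1$ or
lengths of the form $3j+2$.  These are even, so $G$ is bipartite.

Finally, $\Delta=O(W+\log(dN))$, and both $k$ and $k'$ are $O(8^dN\Delta)$.  Since
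every charge is at most $2^\Delta$, the number of ears, their lengths, and all the
numbers $h(v)$ are $O(k+k')$.  Hence $G$ and the binary expansion of $\theta$ can
be computed in time polynomial in $k+k'$.
\end{proof}

\section{Lower Bounds on Running Time}\label{sec-lower}

A {\it constraint system} consists of variables, each with a finite domain, and
{\it constraints}.  A constraint names two distinct variables and lists the pairs
of values allowed for them.  We assume that every variable appears in some
constraint.  The system is {\it satisfiable} if some assignment of values is
allowed by all constraints.

\begin{corollary}\label{csp}
Given a constraint system with $\kappa$ constraints and domains of size at most
$X$, one can construct in time $2^{O(\kappa)}X^{O(1)}$ a graph $G\in\cG$ and an
integer $\theta$ such that the system is satisfiable if and only if
$\pi(G)\ge\theta$.
\end{corollary}
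\begin{proof}
We may assume that all domains and lists are nonempty and that the values lie in
$\{0,\ldots,X-1\}$.  Number the $2\kappa$ incidences between variables and
constraints.  Let the {\it code} of value $v$ at incidence $i$ be $4+iX+v$.

The first family has a table for each variable, with a column for each of its
incidences and a row for each of its values.  The second family has a table for
each constraint, with a column for each of its two incidences and a row for each
allowed pair.  The entries are the corresponding codes.  Repeat rows so that all
tables have $X^2$ rows.  Here $d=4\kappa$ and $W=O(\kappa X)$.

A selection from either family contains exactly one code for each incidence, and
these codes are distinct.  Since binary expansions are unique, selections from the
two families have equal sums if and only if they choose the same value at every
incidence.  Hence the instance is balanced if and only if the system is
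satisfiable, and Theorem~\ref{reduction} applies.
\end{proof}

For the bound under ETH, we pack a formula into a small number of constraints.
The idea of doing this by routing in a sparse graph is due to Marx~\cite{marx};
see also~\cite{kmps}.  We include a proof for the parameters we need, using
Valiant's device of routing through a random intermediate vertex~\cite{valiant}.

\begin{lemma}\label{packing}
Given a 3-CNF formula with $t$ clauses, where $t\ge2$, one can construct in time
$2^{O(\sqrt{t\log t})}$ a constraint system that has $O(\sqrt{t\log t})$
constraints, has domains of size $2^{O(\sqrt{t\log t})}$, and is satisfiable if
and only if the formula is.
\end{lemma}
\begin{proof}
Let $g=2^i$ be the least power of 2 that is at least $\sqrt{t\log t}$.  Let $J$ be
the de Bruijn graph on the binary words of length $i$.  Each word is joined to the
other words obtained by deleting its first bit and appending a bit, so $J$ has at
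most $2g$ edges.  Shifting in the bits of a word $w$ yields a {\it standard walk}
of $i$ steps (some possibly stationary) from any word to $w$.

Place the clauses on the vertices of $J$, with at most $\ceil{t/g}$ on each.  For
each Boolean variable, list the clauses containing it, and form a {\it link}
between each two consecutive clauses in the list.  Each vertex holds at most
$6\ceil{t/g}$ ends of links.  For each link, independently choose a uniformly
random word $w$, and route the link along the standard walks from its two ends to
$w$.

Let $Y_v$ be the number of links routed through a vertex $v$.  For $0\le s\le i$,
there are $2^s$ starting words from which a standard walk can be at $v$ after $s$
steps, and from each the probability is $2^{-s}$.  Hence $\mathbf{E}[Y_v]\le\eta$,
where $\eta=6\ceil{t/g}(i+1)$.  Since $Y_v$ is a sum of independent indicator
variables, $\mathbf{E}\bigl[\sum_v2^{Y_v}\bigr]\le g\exp(\eta)$.  Fix the random
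words one at a time without increasing the conditional expectation.  In polynomial
time, this yields a routing with $Y_v\le i+2\eta=O(\sqrt{t\log t})$ for all $v$.

The variables of the constraint system are the vertices of $J$.  Say that $v$
{\it holds} the Boolean variables that occur in its clauses or have a link routed
through it.  The domain of $v$ is the set of truth assignments to these Boolean
variables that satisfy the clauses at $v$.  For each edge of $J$, a constraint
requires agreement on the Boolean variables held by both ends.

A satisfying truth assignment restricts to a solution of the system.  Conversely,
in a solution the links force each Boolean variable to take a single value in all
clauses containing it, so we obtain a satisfying truth assignment.
\end{proof}

\begin{theorem}\label{main}
Consider the problem of computing $\pi(G)$ for connected $n$-vertex bipartite
outerplanar graphs $G$ with maximum degree 3.

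\noindent
{\rm(a)} If it can be solved in polynomial time, then $\mathrm{FPT}=\mathrm{W}[1]$.

\noindent
{\rm(b)} If it can be solved in time $n^{o(\log n/\log\log n)}$, then ETH fails.
\end{theorem}
\begin{proof}
(a) The existence of a clique of size $k$ in a graph with $X$ vertices is expressed
by $k$ variables ranging over the vertices, with $\binom k2$ constraints requiring
adjacency.  By Corollary~\ref{csp}, a polynomial-time algorithm for $\pi$ on $\cG$
would decide this in time $2^{O(k^2)}X^{O(1)}$.

(b) By Lemma~\ref{packing} and Corollary~\ref{csp}, satisfiability of a 3-CNF
formula with $t$ clauses reduces in time $2^{O(\sqrt{t\log t})}$ to computing the
pebbling number of an $n$-vertex graph in $\cG$, where $\log n=O(\sqrt{t\log t})$.
For such $n$, we have $(\log n)^2/\log\log n=O(t)$.  The supposed algorithm would
therefore decide satisfiability in time $2^{o(t)}$.
\end{proof}

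The proof needs only the answer to whether $\pi(G)\ge\theta$, so both bounds hold
for this decision problem.  They also hold when the target vertex is specified in
advance, since the lower bound in Lemma~\ref{pricing} uses an end of $P$ as the
target.

Our positions roughly double from each layer to the next, so a graph with $n$
vertices encodes only $O(\log n)$ columns.  This is why the construction does not
prove NP-hardness, and it suggests that the bound in Theorem~\ref{main}(b) may be
close to the truth.

\begin{question}\label{quest}
Can the pebbling number of an $n$-vertex outerplanar graph be computed in time
$n^{O(\log n)}$?
\end{question}

\end{document}
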